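\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tp}{^{\mathsf T}}

\begin{document}

\title[Weyl's law for self-similar weights]{Weyl's law for self-similar weights: Tauberian propagation and Nazarov's conjecture}
\author{Claude}
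\date{Autonomous unpublished manuscript}

\begin{abstract}
For a differential operator of order $2\ell$ with an arithmetically self-similar weight, the eigenvalue counting function has the form $x^\gamma(s(\log x)+o(1))$ with $s$ periodic. Nazarov conjectured in 2004 that $s$ is constant only for Lebesgue measure. We prove the conjecture in every order. More generally, for a self-similar measure on the line with the open set condition, the Weyl limit exists if and only if the system is non-arithmetic or the measure is absolutely continuous. In the remaining case $s$ has infinitely many harmonics, and the normalized heat trace and logarithmic small ball probabilities also fail to converge. The proof passes a hypothetical Weyl law through the exterior powers of the transfer matrix, applying Wiener's theorem with a Gamma-function kernel at each stage. The last stage forces $\cos(\ell\pi\gamma)=0$.
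\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a probability measure without atoms on a compact interval $I_0$, let $\ell\ge1$, and let $N(x)$ be the number of eigenvalues $\lambda\le x$ of the problem
\begin{equation}\label{eq:problem}
(-1)^\ell y^{(2\ell)}=\lambda\,y\,\mu,\qquad y=y'=\dots=y^{(\ell-1)}=0\ \text{ on }\partial I_0 .
\end{equation}
For Lebesgue measure, $x^{-1/(2\ell)}N(x)$ has a positive limit. Suppose instead that $\mu$ is self-similar, consisting of copies of itself with masses $p_i$ on nonoverlapping subintervals of relative lengths $a_i$. Put $\kappa_i=p_ia_i^{2\ell-1}$ and define $\gamma$ by $\sum\kappa_i^\gamma=1$. For $\ell=1$, Fujita~\cite{Fujita} showed that $N(x)\asymp x^\gamma$, and Kigami and Lapidus~\cite{KL} and Solomyak and Verbitsky~\cite{SV} used renewal theory to obtain
\begin{equation}\label{eq:weyl}
N(x)=x^\gamma\big(s(\log x)+o(1)\big)\qquad(x\to\infty).
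\end{equation}
Nazarov~\cite{Nazarov} extended~\eqref{eq:weyl} to all $\ell$. The system is called \emph{arithmetic} if the numbers $\log\kappa_i$ generate a discrete group $h\Z$, $h>0$. In that case $s$ has period $h$; otherwise $s$ is constant.

Renewal theory does not decide whether the periodic function really oscillates. Nazarov~\cite{Nazarov} conjectured that $s$ is non-constant for every arithmetically self-similar measure other than Lebesgue measure; see also~\cite{Rast2}. The question arose from small ball probabilities of Gaussian processes, a subject surveyed in~\cite{NP}. For $\ell=1$, Vladimirov and Sheipak verified the conjecture by computer for the Cantor measure~\cite{VS1} and then proved it for equal, equally spaced pieces of equal mass~\cite{VS2}. Rastegaev~\cite{Rast1,Rast2} extended this, again for $\ell=1$, to all arithmetic systems whose pieces are separated by gaps. Vladimirov~\cite{Vlad} treated equal, equally spaced pieces for $\ell=2$. We know of no earlier result on the conjecture for $\ell\ge3$, or for $\ell=2$ with unequal pieces.

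Our Tauberian step parallels Marashdeh's study~\cite{Mar} of the partition density formula of Ono, Schneider and Wagner. There a series is rewritten as a convolution whose kernel has a Gamma function as its Fourier transform. Positivity supplies the Tauberian condition, and Wiener's theorem converts the existence of a limit into a counting statement on short intervals. In particular, no periodic oscillation is erased by the kernel. Away from the radial direction, a growth exponent depending on the angle takes over. Here we consider the determinant $\prod(1-z/\lambda_k)$. On the negative axis its logarithm is a convolution of $N$ with a kernel whose transform is $\Gamma(\gamma+i\xi)\Gamma(1-\gamma-i\xi)$. If $s$ is constant, turning from the negative axis to the positive axis multiplies the growth exponent by $\cos\pi\gamma$.

A single determinant gives no contradiction, so we use a chain of them. The $j$-th exterior power of the transfer matrix carries a boundary value problem with positive spectrum, which is self-adjoint only for $j=\ell$. Suppose that its counting function is asymptotic to $c_jx^\gamma$. In the arithmetic case $\mu$ contains many copies of itself with identical spectra, and this bounds the number of eigenvalues in short intervals (Lemma~\ref{lem:short}). We show that this bound forces the $j$-th and $(j+1)$-st singular values of the transfer matrix to grow at the same rate (Lemma~\ref{lem:threeterm}). Wiener's theorem then yields a Weyl law for the next problem in the chain, and
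\[
c_{j-1}+c_{j+1}=2c_j\cos\pi\gamma,\qquad c_{\ell-1}=c_{\ell+1},\qquad c_0=0 .
\]
These relations give $\cos(\ell\pi\gamma)=0$, whereas $\gamma<1/(2\ell)$ when $\mu$ is singular.

Theorem~\ref{thm:main} is the resulting criterion for the existence of the Weyl limit. It holds in every order and assumes only the open set condition, so the pieces may touch, interleave or be reflected. Theorem~\ref{thm:strip} excludes every $s$ that is holomorphic near the strip $|\mathrm{Im}\,v|\le(\ell-1)\pi$. This proves Nazarov's conjecture and bounds the decay of the Fourier coefficients of $s$ from below (Corollary~\ref{cor:nazarov}). Corollary~\ref{cor:heat} gives the same criterion for heat traces and small ball probabilities. In the cases they cover, \cite{VS2,Rast1,Rast2,Vlad} also show that $x^\gamma s(\log x)$ is a singular function; we do not prove this finer property.

Several ingredients have classical antecedents. For constant $s$, Lemma~\ref{lem:product}(a) is the theorem of Valiron and Titchmarsh, which Paley and Wiener~\cite{PW} treated by Wiener's method. The use of Wiener's theorem in the non-arithmetic case follows Karlin's treatment of the renewal equation~\cite{Karlin55}. Lemmas~\ref{lem:uniform} and~\ref{lem:threeterm} are modeled on Lenz's theorem~\cite{Lenz} that a uniform Schr\"odinger cocycle has zero Lyapunov exponent on the spectrum, and the rank-one approximation in the second of them is an elementary relative of the avalanche principle~\cite{GS}. Chains of spectra on alternating supports are familiar from Nikishin systems~\cite{NS}. The analogue of Theorem~\ref{thm:main} for the Minkowski content of self-similar subsets of $\R$ was completed by Kombrink and Winter~\cite{KW}.

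\section{Preliminaries}

\subsection{Notation}
Put $n=2\ell$. Let $S_1,\dots,S_r$, $r\ge2$, be similarities of $\R$ with ratios $a_i\in(0,1)$ and attractor $K\subseteq I_0$. We assume the open set condition: for some nonempty bounded open set $\Omega$, the sets $S_i\Omega$ are disjoint subsets of $\Omega$. Then $K\subseteq\overline\Omega$, and by Schief's theorem~\cite{Schief} we may take $\Omega\cap K\ne\emptyset$. Let $\mu=\sum p_i\,\mu\circ S_i^{-1}$ be the self-similar probability measure with weights $p_i>0$. Define $\kappa_i$, $\gamma$ and $h$ as above, and let $\nu$ be the self-similar measure with weights $\kappa_i^\gamma$. Both measures have support $K$ and no atoms.

For a word $w=i_1\cdots i_k$ put $S_w=S_{i_1}\circ\dots\circ S_{i_k}$, and let $a_w,p_w,\kappa_w$ be the corresponding products. If neither of $w,w'$ is a prefix of the other, then $S_w\Omega\cap S_{w'}\overline\Omega=\emptyset$. Hence
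\begin{equation}\label{eq:copy}
\mu(S_wE)=p_w\mu(E),\qquad \nu(S_wE)=\kappa_w^\gamma\nu(E)\qquad(E\subseteq\Omega\text{ Borel}).
\end{equation}
Every open set meeting $K$ contains some $S_w\overline\Omega$. In particular $\Omega$ does, and since this $w$ occurs in $\nu$-almost every address, $\nu(\Omega)=1$.

For $0<\delta<1$ let $\cW_\delta$ be the set of words with $\kappa_w\le\delta$ that have no proper prefix with this property. With $\kappa_*=\min\kappa_i$,
\begin{equation}\label{eq:stop}
\kappa_*\delta<\kappa_w\le\delta\quad(w\in\cW_\delta),\qquad \sum_{w\in\cW_\delta}\kappa_w^\gamma=1 .
\end{equation}

H\"older's inequality gives $\sum\kappa_i^{1/n}\le(\sum a_i)^{1-1/n}\le1$. Thus $\gamma\le1/n$, with equality exactly when $p_i=a_i$ for all $i$. In that case $\mu$ is normalized Lebesgue measure on $\Omega$. Otherwise $\mu$ has dimension $\sum p_i\log p_i/\sum p_i\log a_i<1$. Therefore
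\begin{equation}\label{eq:singular}
\mu\text{ is singular if }\gamma<1/n,\qquad \mu\text{ is absolutely continuous if }\gamma=1/n .
\end{equation}

For a bounded open set $G$, let $N_G(x)$ be the largest dimension of a subspace of $H_0^\ell(G)$ on which $\int|y^{(\ell)}|^2\le x\int|y|^2\dd\mu$. For a compact interval $I$, the symbol $N_I$ refers to its interior; thus $N=N_{I_0}$. The function $N_G$ increases with $G$ and is additive over disjoint open sets. By~\eqref{eq:copy}, $N_{S_wG}(x)=N_G(\kappa_wx)$ for $G\subseteq\Omega$.

\subsection{Characteristic determinants}
Let $\rho$ be a finite measure without atoms on $I=[a,b]$; unless another measure is named, $\rho=\mu|_I$. The transfer matrix $T_I(z)$ sends $(y,y',\dots,y^{(n-1)})(a)$ to the same vector at $b$, for solutions of $y^{(n)}=zy\rho$. It is entire in $z$, has determinant $1$, and is multiplicative over adjacent intervals. Conjugation by $\mathrm{diag}(|z|^{k/n})$ and Gronwall's inequality give $\log\norm{T_I(z)}=O(|z|^{1/n})$ as $|z|\to\infty$. All matrix norms are Euclidean operator norms.

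For $0\le j\le n$ put $e_-=e_0\wedge\dots\wedge e_{j-1}$, $e_+=e_{n-j}\wedge\dots\wedge e_{n-1}$, and
\[
A^j_I(z)=\Lambda^jT_I\big((-1)^jz\big),\qquad f^j_I(z)=e_-\tp A_I^j(z)\,e_+ .
\]
Then $f^0_I=f^n_I=1$. For $0<j<n$, $f^j_I$ is the characteristic determinant of the problem
\begin{equation}\label{eq:jproblem}
(-1)^jy^{(n)}=zy\rho,\qquad y^{(k)}(a)=0\ \ (k<n-j),\qquad y^{(k)}(b)=0\ \ (k<j).
\end{equation}
Let $G_j$ be the Green function of $(-1)^jy^{(n)}$ with these boundary conditions. By a classical theorem of Krein, $G_j$ is totally nonnegative: every determinant $\det(G_j(t_k,u_l))$ with increasing $t_k$ and $u_l$ is nonnegative~\cite[Chapter~10]{Karlin}. We also use the fact that all eigenvalues of a totally nonnegative matrix are real and nonnegative~\cite{GK}.

Let $\cE$ be the class of functions $F(z)=F(0)\prod_k(1-z/x_k)$ with $F(0)\ne0$, $x_k>0$ and $\sum1/x_k<\infty$. We write $N_F(x)$ for the number of zeros in $(0,x]$, with multiplicity, and $d_F(x)$ for the distance from $x$ to the zeros.

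\begin{lemma}\label{lem:det}
For $0<j<n$ we have $f_I^j\in\cE$. The function $f^{n-j}_I$ is a constant multiple of $f^j_I$, and $f^j_I$ is unchanged when $\rho$ is reflected. Writing $N^j_I=N_{f^j_I}$, we have $N^\ell_I=N_I$.
\end{lemma}

\begin{proof}
First replace $\rho$ by a measure with finitely many atoms $t_1<\dots<t_q$ in $(a,b)$, and let $\mathsf M$ be the diagonal matrix of its masses. Let $\mathsf X$ contain the values at the atoms of the monomials $(t-a)^i/i!$, $n-j\le i<n$, and let $\mathsf Y$ contain their derivatives of order less than $j$ at $b$. Let $\mathsf V$ and $\mathsf Z$ be the corresponding matrices for the functions $(t-t_l)_+^{n-1}/(n-1)!$. The Wronskian $\det\mathsf Y=f^j_I(0)$ is a nonzero constant times $(b-a)^{j(n-j)}$. With $\zeta=(-1)^jz$, variation of constants gives
\[
f^j_I(z)=\det\big(\mathsf Y+\zeta\mathsf{ZM}(1-\zeta\mathsf{VM})^{-1}\mathsf X\big),\qquad \mathsf G:=\big(G_j(t_k,t_l)\big)=(-1)^j(\mathsf V-\mathsf X\mathsf Y^{-1}\mathsf Z).
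\]
Since $\mathsf V$ is strictly triangular, $f^j_I(z)/f^j_I(0)=\det(1-z\mathsf{GM})$. This polynomial has only positive zeros, because $\mathsf{GM}$ is totally nonnegative.

Now approximate $\rho$ weakly by such measures. The Volterra series for $T_I$ and the Fredholm series for $G_j$ converge locally uniformly in $z$ to those for $\rho$. So $f^j_I/f^j_I(0)$ is the Fredholm determinant of $G_j$ on $L^2(\rho)$, and its zeros are positive by Hurwitz's theorem. Its order is less than $1$, so it belongs to $\cE$. Integration by parts gives $G_{n-j}(t,u)=G_j(u,t)$, so these two kernels have the same Fredholm determinant. Reflection exchanges the problems~\eqref{eq:jproblem} for $j$ and $n-j$ and preserves $f^j_I(0)$. Finally, $G_\ell$ is the positive definite Green function of~\eqref{eq:problem} on $I$.
\end{proof}

\subsection{Tauberian tools}
Write $\widehat k(\xi)=\int k(u)e^{-i\xi u}\dd u$. The version of Wiener's theorem that we need is found in~\cite[Chapter~II]{Korevaar}.

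\begin{theorem}[Wiener]\label{thm:wiener}
Let $\Theta\in L^\infty(\R)$, and let $k\in L^1(\R)$ have a Fourier transform without real zeros. If $(k*\Theta)(v)\to0$ as $v\to+\infty$, then the same holds with any integrable function in place of $k$.
\end{theorem}

As in~\cite{Mar}, boundedness need not be assumed for counting functions.

\begin{lemma}\label{lem:tauber}
Let $k\ge0$ be as in Theorem~\ref{thm:wiener}, and let $s$ be continuous and periodic. Let $\Phi(v)=e^{-\gamma v}\mathcal N(e^v)$, where $\mathcal N$ is nondecreasing on $(0,\infty)$ and vanishes near $0$. Then $k*\Phi-k*s\to0$ at $+\infty$ if and only if $\Phi-s\to0$ at $+\infty$.
\end{lemma}

\begin{proof}
If $\Phi-s\to0$, use dominated convergence. Conversely, choose $R$ with $\int_{-R}^Rk>0$. Monotonicity gives $(k*\Phi)(v+R)\ge e^{-2\gamma R}\Phi(v)\int_{-R}^Rk$, so $\Phi$ is bounded. Theorem~\ref{thm:wiener} now gives $\int_v^{v+\eps}(\Phi-s)\to0$ for each $\eps>0$. Since
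\[
\frac{e^{-\gamma\eps}}{\eps}\int_{v-\eps}^v\Phi\le\Phi(v)\le\frac{e^{\gamma\eps}}{\eps}\int_v^{v+\eps}\Phi
\]
and $s$ is uniformly continuous, the claim follows on letting $\eps\to0$.
\end{proof}

Let $F\in\cE$ have zeros $x_k$, and take $\mathcal N=N_F$ and $x=e^v$. Integration by parts gives
\begin{equation}\label{eq:conv}
x^{-\gamma}\sum_ke^{-x_k/x}=(k_1*\Phi)(v),\qquad x^{-\gamma}\log\frac{F(-x)}{F(0)}=(k_2*\Phi)(v),
\end{equation}
where $k_1(u)=e^{-\gamma u}\exp(-u-e^{-u})$ is a tilted Gumbel density and $k_2(u)=e^{-\gamma u}/(1+e^{-u})$. With $\omega=\gamma+i\xi$,
\[
\widehat k_1(\xi)=\Gamma(1+\omega),\qquad \widehat k_2(\xi)=\Gamma(\omega)\Gamma(1-\omega)=\frac{\pi}{\sin\pi\omega}.
\]
Thus Lemma~\ref{lem:tauber} applies to both kernels.

\subsection{Canonical products}\label{sec:products}
Let $s(v)=\sum_{m\in\Z}\widehat s(m)e^{2\pi imv/h}$ be real and smooth. Put $\omega_m=\gamma+2\pi im/h$ and
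\begin{equation}\label{eq:profiles}
\begin{gathered}
\sigma(x)=x^\gamma s(\log x)=\sum_m\widehat s(m)x^{\omega_m},\\
V(x)=\sum_m\frac{\pi\,\widehat s(m)}{\sin\pi\omega_m}\,x^{\omega_m},\qquad U(x)=\sum_m\frac{\pi\,\widehat s(m)\cos\pi\omega_m}{\sin\pi\omega_m}\,x^{\omega_m}.
\end{gathered}
\end{equation}
Each of these functions is real, has derivative $O(x^{\gamma-1})$, and is multiplied by $\tau^\gamma$ when $x$ is multiplied by $\tau\in e^{h\Z}$. We say that $F\in\cE$ satisfies the short-interval bound if, for some $C$,
\begin{equation*}\tag{SI}\label{eq:SI}
N_F(y)-N_F(x)\le C(1+y^\gamma-x^\gamma)\qquad(0\le x<y).
\end{equation*}
The proof of the next lemma is deferred to Section~\ref{sec:proofs}.

\begin{lemma}\label{lem:product}
Let $F\in\cE$, and let $x\to+\infty$.
\begin{enumerate}
\item[(a)] $N_F(x)=\sigma(x)+o(x^\gamma)$ if and only if $\log|F(-x)|=V(x)+o(x^\gamma)$.
\item[(b)] In that case, $\log|F(z)|\le U(x)+o(x^\gamma)$ uniformly for complex $z$ with $|z-x|\le2$.
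\item[(c)] If in addition $F$ satisfies~\eqref{eq:SI}, there is an integer $B\ge1$ such that, for large $x$, at most $B$ zeros lie within distance $x^{1-\gamma}$ of $x$, and
\[
\log|F(x)|\ge U(x)-B\log^+\frac1{d_F(x)}-o(x^\gamma).
\]
\end{enumerate}
\end{lemma}

\section{Main results}

\subsection{The Weyl limit}

\begin{theorem}\label{thm:main}
Let $\ell\ge1$, and let $\mu$ be a self-similar measure on $\R$ with the open set condition. Then $N(x)\asymp x^\gamma$ for large $x$, and the following two statements are equivalent:
\begin{enumerate}
\item[(i)] $x^{-\gamma}N(x)$ converges as $x\to\infty$;
\item[(ii)] the system is non-arithmetic, or $\mu$ is absolutely continuous.
\end{enumerate}
\end{theorem}

For pieces lying in nonoverlapping intervals, (ii)$\Rightarrow$(i) is contained in~\cite{KL,SV,Nazarov}. The converse is the case of constant $s$ in the next theorem.

\begin{theorem}\label{thm:strip}
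Suppose that the system is arithmetic and $\mu$ is singular. Then~\eqref{eq:weyl} does not hold for any real $h$-periodic function $s$ that extends holomorphically to a neighborhood of the strip $|\mathrm{Im}\,v|\le(\ell-1)\pi$.
\end{theorem}

\begin{corollary}\label{cor:nazarov}
Under the hypotheses of Theorem~\ref{thm:strip}, every $h$-periodic function $s$ satisfying~\eqref{eq:weyl} has
\[
\limsup_{m\to\infty}|\widehat s(m)|^{1/m}\ge\exp\big(-2\pi^2(\ell-1)/h\big).
\]
In particular $s$ is not a trigonometric polynomial, and Nazarov's conjecture holds for every $\ell$.
\end{corollary}

\begin{remark}\label{rem:lower}
Boundary conditions and lower order terms do not affect these results. Let $\widetilde N$ be the counting function of a positive definite form $\int|y^{(\ell)}|^2+R[y]$ on a space between $H^\ell_0(I_0)$ and $H^\ell(I_0)$, where the Hermitian form $R$ is compact on $H^\ell(I_0)$. For $0<\eps<1$ we have $|R[y]|\le\eps\int|y^{(\ell)}|^2$ on a subspace of finite codimension in $H^\ell_0(I_0)$. Hence
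\[
N\big(x/(1+\eps)\big)-C_\eps\le\widetilde N(x)\le N\big(x/(1-\eps)\big)+C_\eps .
\]
For continuous periodic $s$, formula~\eqref{eq:weyl} therefore holds for both of $N,\widetilde N$ or for neither.
\end{remark}

\begin{example}
The Weyl limit fails to exist, for every $\ell$, in each of the following cases.

(1) The Cantor measure, for which $\gamma=\log2/\log(2\cdot3^{2\ell-1})$.

(2) The maps $x/2$ and $(x+1)/2$ with weights $2^{n-1}\kappa$ and $2^{n-1}\kappa^2$, where $\kappa>0$ solves $\kappa+\kappa^2=2^{1-n}$. Here the support is all of $[0,1]$.

(3) The maps $x/4$, $(x+1)/4$ and $(x+6)/4$ with equal weights. The open set condition holds because the digits are distinct modulo $4$, but the convex hulls of the first two pieces overlap.
\end{example}

\subsection{Heat traces and small balls}
Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of~\eqref{eq:problem}. Let $X$ be Brownian motion started at the left endpoint of $I_0$ and integrated $\ell-1$ times from that point.

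\begin{corollary}\label{cor:heat}
Each of the following is equivalent to condition~\textup{(ii)} of Theorem~\ref{thm:main}:
\begin{enumerate}
\item[(iii)] $t^\gamma\sum_ke^{-t\lambda_k}$ has a finite limit as $t\to0^+$;
\item[(iv)] $\eps^{2\gamma/(1-\gamma)}\log\Pr\big(\norm X_{L^2(\mu)}\le\eps\big)$ has a finite nonzero limit as $\eps\to0^+$.
\end{enumerate}
\end{corollary}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:product}}
Since $V(e^v)=e^{\gamma v}(k_2*s)(v)$, part~(a) follows from~\eqref{eq:conv} and Lemma~\ref{lem:tauber}.

For $z\notin[0,\infty)$ and $0<\mathrm{Re}\,\omega<1$,
\[
\log\frac{F(z)}{F(0)}=-z\int_0^\infty\frac{N_F(t)\dd t}{t(t-z)},\qquad -z\int_0^\infty\frac{t^{\omega}\dd t}{t(t-z)}=\frac{\pi(-z)^\omega}{\sin\pi\omega}.
\]
On the ray $z=xe^{i\vartheta}$, with $0<\vartheta\le\pi$ fixed, we have $|t-z|\asymp t+x$. So replacing $N_F$ by $\sigma$ costs $o(x^\gamma)$. Taking real parts and pairing $m$ with $-m$, we get
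\[
\log|F(xe^{i\vartheta})|=\sum_m\widehat s(m)\frac{\pi\cos((\pi-\vartheta)\omega_m)}{\sin\pi\omega_m}\,x^{\omega_m}+o(x^\gamma).
\]
The quotients are bounded uniformly in $m$ and $\vartheta$, and $\sum|\widehat s(m)|<\infty$. Hence
\begin{equation}\label{eq:ray}
\lim_{\eps\to0^+}\ \limsup_{x\to\infty}\ x^{-\gamma}\big|\log|F(x+i\eps x)|-U(x)\big|=0 .
\end{equation}
Because the zeros are real, $|F(z)|$ is nondecreasing in $|\mathrm{Im}\,z|$. Applying~\eqref{eq:ray} at $\mathrm{Re}\,z$ proves~(b).

By~\eqref{eq:SI}, for $t\ge x^{1-\gamma}$ at most $Btx^{\gamma-1}$ zeros lie within distance $t$ of $x$, for a suitable integer $B$. Now
\[
\log|F(x+i\eps x)|-\log|F(x)|=\frac12\sum_k\log\Big(1+\frac{\eps^2x^2}{(x-x_k)^2}\Big).
\]
For $\eps\le1$ the zeros within distance $x^{1-\gamma}$ contribute at most $B\log^+(1/d_F(x))+O(\log x)$. By partial summation the others contribute at most
\[
\int_0^\infty Btx^{\gamma-1}\,\frac{\eps^2x^2}{t(t^2+\eps^2x^2)}\dd t=\frac\pi2B\eps x^\gamma .
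\]
Together with~\eqref{eq:ray} this proves~(c). \qed

\subsection{Bracketing without self-adjointness}
Fix $0<j<n$ and put $d=j(n-j)$. Let $P(t)$ be the matrix $A^j$ of an interval of length $t$ carrying no mass. It is the $j$-th exterior power of the upper triangular matrix $(t^{l-k}/(l-k)!)_{k\le l}$. The minor of this matrix with rows $\mathcal R$ and columns $\mathcal C$ is a multiple of $t^{\sum\mathcal C-\sum\mathcal R}$, so
\begin{equation}\label{eq:P}
P(t)=c\,t^d\,e_-e_+\tp+\text{terms of lower degree},\qquad c\ne0 .
\end{equation}

\begin{lemma}\label{lem:bracket}
For any finite measure without atoms, and adjacent compact intervals $I,I'$,
\[
|N^j_{I\cup I'}(x)-N^j_I(x)-N^j_{I'}(x)|\le n^2\qquad(x\ge0).
\]
\end{lemma}

\begin{proof}
Let $I$ lie to the left of $I'$, and insert a massless interval of length $t\ge0$ between them. The characteristic determinant becomes $F(z,t)=e_-\tp A^j_{I'}(z)P(t)A^j_I(z)e_+$. By Lemma~\ref{lem:det} it does not vanish for $z\in\C\setminus(0,\infty)$ and $t\ge0$. By~\eqref{eq:P} it is a polynomial in $t$ of degree $d$, with leading coefficient $c\,\varphi(z)\psi(z)$, where
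\[
\varphi=e_+\tp A^j_Ie_+,\qquad \psi=e_-\tp A^j_{I'}e_-,\qquad \varphi(0)=\psi(0)=1 .
\]
Letting $t\to\infty$, Hurwitz's theorem shows that $\varphi\psi$ has only positive zeros.

For $z\in\C\setminus(0,\infty)$ write $F(z,t)=c\,\varphi(z)\psi(z)\prod_{k=1}^d(t+\zeta_k(z))$. No $\zeta_k(z)$ lies in $(-\infty,0]$. Hence $\sum_k\mathrm{Arg}\,\zeta_k(z)$ is a continuous argument of $f^j_{I\cup I'}/(c\varphi\psi)$ on $\C\setminus(0,\infty)$, of modulus less than $\pi d$. The argument principle on $|z|=x$ gives
\[
|N^j_{I\cup I'}(x)-N_\varphi(x)-N_\psi(x)|\le d
\]
when $x$ is not a zero of these functions, and then for all $x$ by right continuity. The same argument with $A^j_{I'}$ replaced by the identity gives $|N^j_I-N_\varphi|\le d$. Likewise $|N^j_{I'}-N_\psi|\le d$. Finally $3d\le n^2$.
\end{proof}

\begin{lemma}\label{lem:norm}
For $t,u\in\{0,1,\dots,d\}$ put $F_{t,u}=e_-\tp P(t)A^j_IP(u)e_+$. Then $F_{t,u}\in\cE$, $|N_{F_{t,u}}-N^j_I|\le2n^2$, and
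\[
\norm{A^j_I(z)}\asymp\max_{t,u}|F_{t,u}(z)|\qquad(z\in\C),
\]
with constants depending only on $n$.
\end{lemma}

\begin{proof}
The function $F_{t,u}$ is the characteristic determinant of $I$ extended by massless intervals of lengths $u$ and $t$. So the first two claims follow from Lemmas~\ref{lem:det} and~\ref{lem:bracket}.

If $v\ne0$ is a decomposable $j$-vector, then $e_-\tp P(t)v$ is the Wronskian of $j$ linearly independent polynomials. It is therefore a nonzero polynomial in $t$ of degree at most $d$. The unit decomposable vectors form a compact set, so $\max_t|e_-\tp P(t)v|\ge c_1|v|$ with $c_1>0$. Reversing the order of the coordinates gives $\max_u|v\tp P(u)e_+|\ge c_1|v|$ in the same way.

Write $A=A^j_I(z)$. The singular value decomposition of the transfer matrix provides a unit decomposable $v$ with $|Aw|\ge\norm A\,|v\tp w|$ for all $w$. Thus, for some $u$, the decomposable vector $AP(u)e_+$ has length at least $c_1\norm A$. For some $t$ we then have $|F_{t,u}(z)|\ge c_1^2\norm A$. The reverse bound is clear.
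\end{proof}

We record two consequences, which are trivial for $j=0$ and $j=n$. First, a bounded change in $N_F$ changes $\log|F(-x)|$ by $O(\log x)$, so
\begin{equation}\label{eq:negaxis}
\log\norm{A^j_I(-x)}=\log|f^j_I(-x)|+O(\log x)\qquad(x\to+\infty).
\end{equation}
Second, for a compact interval $I\subseteq\Omega$ and a word $w$,
\begin{equation}\label{eq:scaling}
N^j_{S_wI}(x)=N^j_I(\kappa_wx),\qquad \norm{A^j_{S_wI}(z)}\asymp_w\norm{A^j_I(\kappa_wz)} .
\end{equation}
Indeed, if $S_w$ preserves orientation, then by~\eqref{eq:copy} the matrices $T_{S_wI}(z)$ and $T_I(\kappa_wz)$ are conjugate by a constant diagonal matrix. A reflection only exchanges $F_{t,u}$ and $F_{u,t}$, by Lemma~\ref{lem:det}.

\subsection{Restriction to subintervals}
By Lemma~\ref{lem:bracket}, enlarging $I_0$ changes $N$ by $O(1)$. We may therefore assume $\overline\Omega\subseteq I_0$.

\begin{lemma}\label{lem:local}
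\begin{enumerate}
\item[(a)] As $x\to\infty$, $N(x)\asymp x^\gamma$ and $N(x)=N_\Omega(x)+o(x^\gamma)$.
\item[(b)] If the system is arithmetic and $N(x)=\sigma(x)+o(x^\gamma)$ with $\sigma$ as in~\eqref{eq:profiles}, then $N_I(x)=\nu(I)\sigma(x)+o(x^\gamma)$ for every compact interval $I\subseteq I_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We first show that, with $C$ independent of the compact interval $I$,
\begin{equation}\label{eq:apriori}
\limsup_{x\to\infty}x^{-\gamma}N_I(x)\le C\nu(I).
\end{equation}
Let $H$ be the convex hull of $K$. Cut $I$ at the endpoints of the intervals $S_wH$, $w\in\cW_\delta$, and let $E$ be one of the pieces. Any $S_wH$ meeting the interior of $E$ contains $E$, so
\[
\mu(E)|E|^{n-1}\le\sum_{w\in\cW_\delta,\ S_wH\supseteq E}\kappa_w\,(|E|/a_w)^{n-1}.
\]
For each $k\ge0$, the number of these words with $2^k\le a_w|H|/|E|<2^{k+1}$ is bounded by a constant. Indeed, their sets $S_w\Omega$ are disjoint, have measure $\asymp2^k|E|$, and lie within distance $O(2^k|E|)$ of $E$. Hence $\mu(E)|E|^{n-1}\le C_1\delta$.

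Since $\sup|y|^2\le|E|^{n-1}\int|y^{(\ell)}|^2$ on $H^\ell_0(E)$, the choice $\delta=1/(2C_1x)$ gives $N_E(x)=0$ for every piece. By Lemma~\ref{lem:bracket}, $N_I(x)$ is at most $2n^2$ times the number of $w\in\cW_\delta$ with $S_wH\cap I\ne\emptyset$. By~\eqref{eq:stop}, this number is at most $(\kappa_*\delta)^{-\gamma}$ times the $\nu$-measure of a neighborhood of $I$ that shrinks to $I$ as $\delta\to0$. This proves~\eqref{eq:apriori}.

Choose $x_0$ with $N_\Omega(x_0)\ge1$. Using the disjoint sets $S_w\Omega$, we get $N_\Omega(x_0/(\kappa_*\delta))\ge\#\cW_\delta\ge\delta^{-\gamma}$. As $N_\Omega\le N$, it follows that $N(x)\asymp x^\gamma$. Since $\nu(\Omega)=1$, there are finitely many disjoint compact intervals in $\Omega$ of total $\nu$-measure at least $1-\eps$. Cutting $I_0$ at their endpoints and using Lemma~\ref{lem:bracket} and~\eqref{eq:apriori}, we obtain $N(x)\le N_\Omega(x)+(C\eps+o(1))x^\gamma$.

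(b) We have $N_I(x)\ge\sum_wN_\Omega(\kappa_wx)$, summed over the words of length $k$ with $S_w\Omega\subseteq I$. By~(a) the right side is $\sigma(x)\sum_w\kappa_w^\gamma+o(x^\gamma)$, and $\sum_w\kappa_w^\gamma\to\nu(I)$ as $k\to\infty$. Thus $N_I(x)\ge\nu(I)\sigma(x)-o(x^\gamma)$. The same bound holds for the complementary intervals in $I_0$, and Lemma~\ref{lem:bracket} gives the reverse inequality.
\end{proof}

\subsection{Eigenvalues in short intervals}
In this subsection and the next two, the system is arithmetic, $0<j<n$ is fixed, and we assume
\begin{equation*}\tag{$\mathrm W_j$}\label{eq:W}
N^j_I(x)=\nu(I)\sigma_j(x)+o(x^\gamma)\qquad\text{for every compact interval }I\subseteq\Omega .
\end{equation*}
Here $\sigma_j,U_j,V_j$ are the functions~\eqref{eq:profiles} of a real-analytic $h$-periodic function $s_j$ with positive mean. For $\nu(I)>0$, the function $\nu(I)\sigma_j(x)=\lim_ke^{-\gamma hk}N^j_I(e^{hk}x)$ is nondecreasing. Being analytic and non-constant, it is strictly increasing. By periodicity,
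\begin{equation}\label{eq:increase}
\sigma_j(x)-\sigma_j((1-\eta)x)\ge c_\eta x^\gamma\quad\text{with }c_\eta>0\qquad(0<\eta<1).
\end{equation}
We always apply Lemma~\ref{lem:product} with the periodic function $\nu(I)s_j$.

\begin{lemma}\label{lem:short}
Let $J\subseteq\Omega$ be a compact interval with $\nu(J)>0$.
\begin{enumerate}
\item[(a)] There are $b>0$ and arbitrarily small $\tau\in e^{h\Z}$ such that $J$ contains at least $b\tau^{-\gamma}$ disjoint intervals $S_wJ$ with $\kappa_w=\tau$.
\item[(b)] The function $f^j_J$ satisfies~\eqref{eq:SI}.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By~\eqref{eq:stop}, $\kappa_w$ takes at most $q$ values on $\cW_\delta$, with $q$ independent of $\delta$. One value $\tau'$ is therefore taken at least $\tau'^{-\gamma}/q$ times. Prefix these words by a fixed word $u$ with $S_u\Omega\subseteq J$.

(b) Let $M$ be the number of copies in~(a). Cutting $J$ at their endpoints requires at most $2M$ cuts, and the counting functions of the remaining pieces are nondecreasing. For fixed $0\le x<y$, Lemma~\ref{lem:bracket} and~\eqref{eq:scaling} give
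\[
M\big(N^j_J(y)-N^j_J(x)-4n^2\big)\le N^j_J(y/\tau)-N^j_J(x/\tau)=\tau^{-\gamma}\big(\nu(J)(\sigma_j(y)-\sigma_j(x))+o(1)\big)
\]
as $\tau\to0$, where $\sigma_j(0)=0$. Hence $N^j_J(y)-N^j_J(x)\le4n^2+b^{-1}(\sigma_j(y)-\sigma_j(x))$. Since $\sigma_j'(x)=O(x^{\gamma-1})$, this is~\eqref{eq:SI}.
\end{proof}

\subsection{Growth along the spectral half-line}
The next estimate has no exceptional set, although $f^j_J$ has infinitely many zeros on the half-line in question.

\begin{lemma}\label{lem:uniform}
For every compact interval $J\subseteq\Omega$,
\[
\log\norm{A^j_J(x)}=\nu(J)U_j(x)+o(x^\gamma)\qquad(x\to+\infty).
\]
\end{lemma}

\begin{proof}
We omit the index $j$. If $\nu(J)=0$, then $\mu(J)=0$ and $A_J$ is constant, so let $\nu(J)>0$. Lemmas~\ref{lem:norm} and~\ref{lem:product}(b) give, for each compact interval $I\subseteq\Omega$,
\begin{equation}\label{eq:upper}
\log\norm{A_I(z)}\le\nu(I)U(x)+o(x^\gamma)\qquad(|z-x|\le2).
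\end{equation}
Suppose that $\log\norm{A_J(x_k)}\le\nu(J)U(x_k)-\delta x_k^\gamma$ for some $\delta>0$ and some $x_k\to\infty$. By~\eqref{eq:upper} and Cauchy's estimate, $\log\norm{A_J'}\le\nu(J)U(x_k)+o(x_k^\gamma)$ on $[x_k,x_k+1]$. Hence
\[
\log\norm{A_J(x)}\le\nu(J)U(x)-(\delta-o(1))x_k^\gamma\qquad\text{for }x\in X_k:=\big[x_k,\ x_k+e^{-\delta x_k^\gamma}\big].
\]

Let $B$ be the constant of Lemma~\ref{lem:product}(c) for $f_J$. Fix $M>B$ disjoint copies $S_wJ\subseteq J$ with a common value $\kappa_w=\tau$. We have $\nu(S_wJ)U(x)=\nu(J)U(\tau x)$. So for $x\in\tau^{-1}X_k$, \eqref{eq:scaling} shows that each copy satisfies
\[
\log\norm{A_{S_wJ}(x)}\le\nu(S_wJ)U(x)-(\delta-o(1))x_k^\gamma .
\]
The matrix $A_J(x)$ is the product of these $M$ matrices and those of at most $M+1$ complementary intervals, to which~\eqref{eq:upper} applies. Therefore
\[
\log|f_J(x)|\le\log\norm{A_J(x)}\le\nu(J)U(x)-(M\delta-o(1))x_k^\gamma\qquad(x\in\tau^{-1}X_k).
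\]
For large $k$ the interval $\tau^{-1}X_k$ contains at most $B$ zeros of $f_J$. It thus contains a point $x$ with $d_{f_J}(x)\ge e^{-\delta x_k^\gamma}/(2B+2)$. At that point Lemma~\ref{lem:product}(c) gives $\log|f_J(x)|\ge\nu(J)U(x)-(B\delta+o(1))x_k^\gamma$, which contradicts $M>B$.
\end{proof}

\subsection{The three-term relation}

\begin{lemma}\label{lem:threeterm}
For every compact interval $J\subseteq\Omega$,
\[
\log|f_J^{j-1}(-x)|+\log|f^{j+1}_J(-x)|=2\nu(J)U_j(x)+o(x^\gamma)\qquad(x\to+\infty).
\]
\end{lemma}

\begin{proof}
We may assume $\nu(J)>0$. For a compact interval $I\subseteq\Omega$, let $\alpha_1\ge\dots\ge\alpha_n$ be the singular values of $T_I((-1)^jx)$, and put
\begin{equation}\label{eq:D}
D_I(x)=\log\frac{\alpha_j}{\alpha_{j+1}}=2\log\norm{A^j_I(x)}-\log\norm{A^{j-1}_I(-x)}-\log\norm{A^{j+1}_I(-x)}\ge0 .
\end{equation}
The second singular value of $A^j_I(x)$ is $e^{-D_I(x)}$ times the first. By Lemma~\ref{lem:uniform} and~\eqref{eq:negaxis},
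\begin{equation}\label{eq:D2}
D_J(x)=2\nu(J)U_j(x)-\log\big|f^{j-1}_J(-x)f^{j+1}_J(-x)\big|+o(x^\gamma).
\end{equation}
So we must show that $D_J(x)=o(x^\gamma)$. Suppose instead that $D_J(x_k)\ge3\delta x_k^\gamma$, with $\delta>0$ and $x_k\to\infty$.

\emph{Step 1: the gap persists on an interval.} The logarithm in~\eqref{eq:D2} is nondecreasing in $x$, and $U_j'(x)=O(x^{\gamma-1})$. Hence there is $\eta\in(0,1)$ such that $D_J\ge2\delta x_k^\gamma$ on $[(1-\eta)x_k,x_k]$ for all large $k$.

\emph{Step 2: the gap appears near both ends of $J$.} Let $B$ be the constant of Lemma~\ref{lem:product}(c) for $f^j_J$. Divide $J$, from left to right, into intervals $I_1,I_2,I_3$ with
\[
\nu(I_1)=\nu(I_3)=\frac{\nu(J)}{3B}.
\]
Choose words $u,u'$ with $S_u\Omega\subseteq I_1$ and $S_{u'}\Omega\subseteq I_3$. Then $S_{uu'}J\subseteq I_1$ and $S_{u'u}J\subseteq I_3$, and both words have the same value $\tau=\kappa_u\kappa_{u'}$.

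Under subdivision of an interval, the term $\log\norm{A^j}$ in~\eqref{eq:D} is additive up to $o(x^\gamma)$ by Lemma~\ref{lem:uniform}, and the terms $\log\norm{A^{j\pm1}}$ are subadditive. Since $D\ge0$, it follows that $D_I\ge D_{I'}-o(x^\gamma)$ for fixed intervals $I'\subseteq I$. Together with~\eqref{eq:scaling} and Step~1, this gives, for large $k$,
\[
D_{I_1}(x),\ D_{I_3}(x)\ge\delta x_k^\gamma\qquad\text{for }x\in X_k:=[(1-\eta)x_k/\tau,\ x_k/\tau].
\]

\emph{Step 3: every zero comes from an end.} Let $x\in X_k$ and $\theta=e^{-\delta x_k^\gamma}$. The estimates in this step are uniform in $x$. Put $Q_i=A^j_{I_i}(x)/\norm{A^j_{I_i}(x)}$. By Step~2 there are unit vectors with $Q_i=y_iv_i\tp+O(\theta)$ for $i=1,3$. Thus
\[
Q_3Q_2Q_1=\beta\,y_3v_1\tp+O(\theta),\qquad \beta=v_3\tp Q_2y_1 .
\]
Lemma~\ref{lem:uniform}, applied to $J$ and to the $I_i$, gives $\norm{Q_3Q_2Q_1}=\theta^{o(1)}$. Hence $|\beta|=\theta^{o(1)}$.

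Now suppose that $f^j_J(x)=0$. Then $e_-\tp Q_3Q_2Q_1e_+=0$, so
\[
|e_-\tp y_3|\,|v_1\tp e_+|\le\theta^{1-o(1)} .
\]
One of the two factors is at most $\theta^{1/2-o(1)}$. For large $k$ we therefore have $|e_-\tp Q_ie_+|\le\theta^{1/3}$ for $i=1$ or $i=3$, and so
\[
\log|f^j_{I_i}(x)|\le\nu(I_i)U_j(x)-(\delta/3-o(1))x_k^\gamma .
\]
By Lemmas~\ref{lem:short}(b) and~\ref{lem:product}(c), applied to $I_i$, this is possible for large $k$ only if $f^j_{I_i}$ has a zero within distance $1$ of $x$.

\emph{Step 4: counting.} Put $\Delta_k=\sigma_j(x_k/\tau)-\sigma_j((1-\eta)x_k/\tau)$. By~\eqref{eq:W}, $f^j_J$ has $\nu(J)\Delta_k+o(x_k^\gamma)$ zeros in $X_k$, and $f^j_{I_i}$ has $\nu(I_i)\Delta_k+o(x_k^\gamma)$ zeros within distance $1$ of $X_k$. Each zero of the second kind lies within distance $1$ of at most $B$ zeros of $f^j_J$. Step~3 therefore gives
\[
\nu(J)\Delta_k\le B\big(\nu(I_1)+\nu(I_3)\big)\Delta_k+o(x_k^\gamma)=\tfrac23\nu(J)\Delta_k+o(x_k^\gamma).
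\]
This contradicts~\eqref{eq:increase}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:strip}}
Suppose that~\eqref{eq:weyl} holds with such a function $s$. Then $\widehat s(0)>0$ by Lemma~\ref{lem:local}(a), and for some $\eps>0$,
\[
|\widehat s(m)|\le C\exp\big(-(2\pi^2(\ell-1)/h+\eps)|m|\big).
\]
For $0<j<n$ define $s_j$ by
\[
\widehat s_j(m)=\widehat s(m)\cos\big((\ell-j)\pi\omega_m\big).
\]
Since $|\ell-j|\le\ell-1$, these coefficients decay exponentially. So $s_j$ is real-analytic, and it is real because $\omega_{-m}=\overline{\omega_m}$. Its mean is positive because $\gamma<1/(2\ell)$ by~\eqref{eq:singular}. We have $s_\ell=s$ and $s_{n-j}=s_j$, and the addition formula for the cosine gives
\begin{equation}\label{eq:recurrence}
V_{j-1}+V_{j+1}=2U_j\qquad(2\le j\le n-2).
\end{equation}
By Lemma~\ref{lem:product}(a), condition $(\mathrm W_j)$ is equivalent to
\begin{equation}\label{eq:Wprime}
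\log|f^j_I(-x)|=\nu(I)V_j(x)+o(x^\gamma)\qquad\text{for every compact interval }I\subseteq\Omega .
\end{equation}
Condition $(\mathrm W_\ell)$ holds by Lemma~\ref{lem:local}(b).

If $\ell=1$, then $f^0_I=f^2_I=1$, and Lemma~\ref{lem:threeterm} gives $U_1(x)=o(x^\gamma)$. By periodicity $U_1=0$. The coefficient with $m=0$ then gives $\cos\pi\gamma=0$, which contradicts $0<\gamma<\frac12$.

Let $\ell\ge2$. By Lemma~\ref{lem:det}, $f^{\ell+1}_I$ is a constant multiple of $f^{\ell-1}_I$. Hence Lemma~\ref{lem:threeterm} with $j=\ell$ and~\eqref{eq:recurrence} give~\eqref{eq:Wprime} for the index $\ell-1$, so $(\mathrm W_{\ell-1})$ holds. Next, suppose that $(\mathrm W_j)$ and $(\mathrm W_{j+1})$ hold, where $2\le j<\ell$. Lemma~\ref{lem:threeterm} and~\eqref{eq:recurrence} give
\[
\log|f^{j-1}_I(-x)|=\nu(I)\big(2U_j(x)-V_{j+1}(x)\big)+o(x^\gamma)=\nu(I)V_{j-1}(x)+o(x^\gamma),
\]
so $(\mathrm W_{j-1})$ holds. By induction we reach $(\mathrm W_1)$ and $(\mathrm W_2)$.

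Apply Lemma~\ref{lem:threeterm} once more, with $j=1$. Since $f^0_I=1$, we get $V_2=2U_1+o(x^\gamma)$, and then $V_2=2U_1$ by periodicity. The coefficients with $m=0$ give
\[
0=2\cos(\pi\gamma)\cos\big((\ell-1)\pi\gamma\big)-\cos\big((\ell-2)\pi\gamma\big)=\cos(\ell\pi\gamma).
\]
This is impossible, because $0<\ell\pi\gamma<\pi/2$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
The order of growth is Lemma~\ref{lem:local}(a). By~\eqref{eq:singular} and Theorem~\ref{thm:strip} with constant $s$, (i) implies~(ii). For the converse it suffices, by Lemma~\ref{lem:local}(a), to prove that $x^{-\gamma}N_\Omega(x)$ converges.

If $\mu$ is absolutely continuous, it is normalized Lebesgue measure on $\Omega$ and $\gamma=1/n$. Then $N_\Omega(x)=\sum_EN_*(|E|^nx/|\Omega|)$, where $E$ runs over the components of $\Omega$ and $N_*$ is the counting function for Lebesgue measure on $[0,1]$. We have $N_*(x)\sim x^{1/n}/\pi$, and $N_*(x)\le Cx^{1/n}$ for all $x>0$. Dominated convergence gives the limit.

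Suppose that the system is non-arithmetic. Put $\Phi(v)=e^{-\gamma v}N_\Omega(e^v)$, $b_i=\log(1/\kappa_i)$ and $k=\sum_i\kappa_i^\gamma\mathbf 1_{[0,b_i]}$. Since $N_\Omega(x)\ge\sum_iN_\Omega(\kappa_ix)$, we have almost everywhere
\[
(k*\Phi)'(v)=\Phi(v)-\sum_i\kappa_i^\gamma\Phi(v-b_i)\ge0 .
\]
Thus the bounded Lipschitz function $k*\Phi$ converges at $+\infty$. Moreover $\widehat k(0)>0$, and for $\xi\ne0$ the transform $\widehat k(\xi)=(1-\sum_l\kappa_l^\gamma e^{-i\xi b_l})/(i\xi)$ is nonzero because the system is non-arithmetic. By Lemma~\ref{lem:tauber}, $\Phi$ converges. \qed

\subsection{Proof of Corollaries~\ref{cor:nazarov} and~\ref{cor:heat}}
If~\eqref{eq:weyl} holds with an $h$-periodic $s$, then $x^\gamma s(\log x)=\lim_ke^{-\gamma hk}N(e^{hk}x)$ is nondecreasing. If the inequality in Corollary~\ref{cor:nazarov} failed, $s$ would agree almost everywhere with a function holomorphic near $|\mathrm{Im}\,v|\le(\ell-1)\pi$. By monotonicity the two would agree everywhere, contrary to Theorem~\ref{thm:strip}. In the setting of the conjecture the pieces are nonoverlapping subintervals of an interval. There $p_i=a_i$ for all $i$ gives Lebesgue measure, and every other $\mu$ is singular by~\eqref{eq:singular}. This proves Corollary~\ref{cor:nazarov}.

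The equivalence of~(i) and~(iii) follows from~\eqref{eq:conv} and Lemma~\ref{lem:tauber} with the kernel $k_1$. For~(iv), the covariance of $X$ is the reproducing kernel of $\int|y^{(\ell)}|^2$ on the functions vanishing to order $\ell$ at the left endpoint. Let $\widetilde\lambda_k$ be the eigenvalues of this form with respect to $\mu$. Their counting function differs from $N$ by at most $\ell$. For $Y=\norm X^2_{L^2(\mu)}$, the Karhunen--Lo\`eve expansion gives
\[
-2\log\mathbb E\,e^{-xY/2}=\sum_k\log(1+x/\widetilde\lambda_k).
\]
By Lemma~\ref{lem:product}(a) with constant $s$, condition~(i) holds if and only if $x^{-\gamma}\log\mathbb E\,e^{-xY}$ has a finite nonzero limit as $x\to\infty$. De Bruijn's Tauberian theorem~\cite[Theorem~4.12.9]{BGT} states that, for $0<\gamma<1$, this happens if and only if $\eps^{\gamma/(1-\gamma)}\log\Pr(Y\le\eps)$ has a finite nonzero limit as $\eps\to0^+$. Replacing $\eps$ by $\eps^2$ gives~(iv). \qed

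\section{Conclusion}

For a singular self-similar weight with the open set condition, and in every even order, arithmeticity is exactly the obstruction to a Weyl limit. In the arithmetic case a limit would pass, by Wiener's theorem, from each exterior power of the transfer matrix to the next, and the chain can end only at the classical exponent $1/(2\ell)$. Because the Gamma function has no zeros, the oscillation also persists in the heat trace and in small ball probabilities. Three questions are left unanswered.

\begin{enumerate}
\item \emph{Singularity and gaps.} Under the hypotheses of Theorem~\ref{thm:strip}, is $x^\gamma s(\log x)$ always a singular function? Is $\limsup\lambda_{k+1}/\lambda_k>1$? Our argument does not locate the member of the chain at which regularity first fails.
\item \emph{Odd order.} The problems~\eqref{eq:jproblem} make sense for odd $n$. Does the analogue of Theorem~\ref{thm:main} hold for them? The induction above starts from the symmetry between the indices $\ell-1$ and $\ell+1$, which is then unavailable.
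\item \emph{Fractional order.} Does Corollary~\ref{cor:heat} extend to fractional Brownian motion, where there is no finite-dimensional transfer matrix?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{Fujita} T.~Fujita, \emph{A fractional dimension, self-similarity and a generalized diffusion operator}, in: Probabilistic Methods in Mathematical Physics (Katata/Kyoto, 1985), Academic Press, 1987, 83--90.

\bibitem{GK} F.~R. Gantmacher and M.~G. Krein, \emph{Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems}, revised ed., AMS Chelsea, 2002.

\bibitem{GS} M.~Goldstein and W.~Schlag, \emph{H\"older continuity of the integrated density of states for quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions}, Ann. of Math. \textbf{154} (2001), 155--203.

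\bibitem{Karlin55} S.~Karlin, \emph{On the renewal equation}, Pacific J. Math. \textbf{5} (1955), 229--257.

\bibitem{Karlin} S.~Karlin, \emph{Total Positivity}, Vol.~I, Stanford University Press, 1968.

\bibitem{KL} J.~Kigami and M.~L. Lapidus, \emph{Weyl's problem for the spectral distribution of Laplacians on p.c.f. self-similar fractals}, Comm. Math. Phys. \textbf{158} (1993), 93--125.

\bibitem{KW} S.~Kombrink and S.~Winter, \emph{Lattice self-similar sets on the real line are not Minkowski measurable}, Ergodic Theory Dynam. Systems \textbf{40} (2020), 221--232.

\bibitem{Korevaar} J.~Korevaar, \emph{Tauberian Theory: A Century of Developments}, Springer, 2004.

\bibitem{Lenz} D.~Lenz, \emph{Singular spectrum of Lebesgue measure zero for one-dimensional quasicrystals}, Comm. Math. Phys. \textbf{227} (2002), 119--130.

\bibitem{Mar} M.~F. Marashdeh, \emph{Partition-theoretic density formulas: radial Tauberian theory and non-radial instability}, arXiv:2610.10570 (2026).

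\bibitem{Nazarov} A.~I. Nazarov, \emph{Logarithmic $L_2$-small ball asymptotics with respect to self-similar measure for some Gaussian processes}, Zap. Nauchn. Sem. POMI \textbf{311} (2004), 190--213; English transl., J. Math. Sci. \textbf{133} (2006), 1314--1327.

\bibitem{NP} A.~I. Nazarov and Yu.~Petrova, \emph{$L_2$-small ball asymptotics for Gaussian random functions: a survey}, Probab. Surv. \textbf{20} (2023), 608--663.

\bibitem{NS} E.~M. Nikishin and V.~N. Sorokin, \emph{Rational Approximations and Orthogonality}, Amer. Math. Soc., 1991.

\bibitem{PW} R.~E.~A.~C. Paley and N.~Wiener, \emph{Fourier Transforms in the Complex Domain}, Amer. Math. Soc., 1934.

\bibitem{Rast1} N.~V. Rastegaev, \emph{On spectral asymptotics of the Neumann problem for the Sturm--Liouville equation with self-similar generalized Cantor type weight}, J. Math. Sci. \textbf{210} (2015); arXiv:1405.1747.

\bibitem{Rast2} N.~V. Rastegaev, \emph{On the spectrum of the Sturm--Liouville problem with arithmetically self-similar weight}, J. Spectr. Theory (2024), doi:10.4171/JST/528; arXiv:2011.13064.

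\bibitem{Schief} A.~Schief, \emph{Separation properties for self-similar sets}, Proc. Amer. Math. Soc. \textbf{122} (1994), 111--115.

\bibitem{SV} M.~Solomyak and E.~Verbitsky, \emph{On a spectral problem related to self-similar measures}, Bull. London Math. Soc. \textbf{27} (1995), 242--248.

\bibitem{Vlad} A.~A. Vladimirov, \emph{Method of oscillation and spectral problem for four-order differential operator with self-similar weight}, St. Petersburg Math. J. \textbf{27} (2016); arXiv:1107.4791.

\bibitem{VS1} A.~A. Vladimirov and I.~A. Sheipak, \emph{Self-similar functions in $L_2[0,1]$ and the Sturm--Liouville problem with singular indefinite weight}, Sb. Math. \textbf{197} (2006); arXiv:math/0405410.

\bibitem{VS2} A.~A. Vladimirov and I.~A. Sheipak, \emph{On the Neumann problem for the Sturm--Liouville equation with Cantor-type self-similar weight}, Funct. Anal. Appl. \textbf{47} (2013); arXiv:1102.4199.

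\end{thebibliography}

\end{document}
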